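\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\inte}{\operatorname{int}}

\title{A Short Proof of the Rigidity of Superinjective\\ Simplicial Maps of Complexes of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed, connected, orientable surface of genus $g\geq 3$. We give a short proof of Irmak's theorem that every superinjective simplicial map of the complex of curves of $S$ comes from a homeomorphism. An Euler characteristic count shows that two curves intersect once exactly when they are consecutive in a cyclic sequence of $2g+2$ curves in which only neighbors intersect. The theorem then follows by an induction over the Humphries generators. We also give a short deduction of Irmak's classification of the injective homomorphisms from finite index subgroups of the extended mapping class group into that group.
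\end{abstract}

\section{Introduction}

Throughout, $S$ is a closed, connected, oriented surface of genus $g\geq3$. We write $Mod_S^*$ for the group of isotopy classes of homeomorphisms of $S$, and $Mod_S$ for its orientation preserving subgroup. A simplicial self-map of the complex of curves, $\C(S)$, is \emph{superinjective} if it takes intersecting curves to intersecting curves.

Section 2 fixes notation and lists the standard facts that are used.

In Section 3, we characterize the pairs of curves which intersect once, and deduce that a superinjective map respects the two resolutions of such a pair.

In Section 4, we show that a superinjective map agrees with a homeomorphism, first on the Humphries curves and then everywhere.

In Section 5, we treat injective homomorphisms of finite index subgroups.

The subject begins with the following theorem, which Korkmaz and Luo \cite{L} extended to surfaces of low genus.

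\begin{theorem}[Ivanov \cite{Iv1}]
Every automorphism of $\C(S)$ is induced by a homeomorphism of $S$.
\end{theorem}

Our purpose is to give new proofs of two generalizations of Ivanov's results. Both are due to Irmak \cite[Theorems 1.4 and 1.5]{Ir1}, and the first contains the theorem above.

\begin{theorem}\label{main1}
The superinjective simplicial maps $\C(S)\to\C(S)$ are exactly the maps induced by homeomorphisms of $S$.
\end{theorem}

\begin{theorem}\label{main2}
If $K\leq Mod_S^*$ has finite index and $f:K\to Mod_S^*$ is an injective homomorphism, then there is $h\in Mod_S^*$ with $f(k)=hkh^{-1}$ for all $k\in K$. Conjugation by $h$ is the only automorphism of $Mod_S^*$ which extends $f$.
\end{theorem}

The earlier proofs of Theorem \ref{main1} begin by studying the images of pants decompositions, from which they recover the topological types of curves or subsurfaces and the property of intersecting once. They then pass to a complex of arcs (Irmak \cite{Ir1}; see also Behrstock and Margalit \cite{BM}), induct on the complexity of the surface (Shackleton \cite{Sh}), or construct a rigid set of curves and enlarge it until it exhausts $\C(S)$ (Aramayona and Leininger \cite{AL1,AL2}, Hern\'andez Hern\'andez \cite{H1,H2}, Irmak \cite{Ir2}). The works from \cite{Sh} onward in this list allow weaker hypotheses on the map, which we do not consider.

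Our proof of Theorem \ref{main1} uses no pants decompositions, no complex of arcs and no surface other than $S$ in the role of an inductive case. One count, Lemma \ref{cycle}, replaces the whole first stage. After that, only the $2g+1$ Humphries curves and one sign have to be followed. Apart from elementary surface topology, the only input is Humphries' generating set for $Mod_S$.

Several ideas are borrowed. Cutting a surface successively along arcs of a sequence of curves is the method by which Katayama and Kuno \cite[Section 2]{KK} bound the length of such sequences. We apply it in the extremal case, where it determines the intersection numbers; we have not found the resulting characterization in the literature. The last step of Lemma \ref{cycle}, with two disjoint arcs, is a form of Ivanov's argument \cite[Lemma 1]{Iv1}. Closed chains of $2g+2$ curves are the core of the rigid sets in \cite{AL1}. The use of resolutions of pairs of curves is due to Luo \cite{L}. Adjoining both resolutions to a configuration, comparing them on neighboring pairs and moving along a generating set of twists comes from \cite{AL2}, the closest precursor of Section 4; see also \cite{H1,Ir2}. Section 5 follows the scheme of \cite{Iv1,IMc,Ir1}, but avoids computing centers of centralizers.

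\section{Notations and Preliminaries}

Fix a hyperbolic metric on $S$. A \emph{curve} is an isotopy class of essential simple closed curves, and we identify it with its geodesic. The curves are the vertices of $\C(S)$, and the simplices are the sets of pairwise disjoint curves. Distinct curves $a,b$ cross transversely in exactly $i(a,b)$ points, where $i$ is the geometric intersection number. They form no \emph{bigon}, that is, no disk is bounded by an arc of $a$ and an arc of $b$. We say that $a$ and $b$ \emph{intersect} if $i(a,b)\neq0$, and that they are \emph{dual} if $i(a,b)=1$. The algebraic intersection number of oriented curves is $\langle a,b\rangle$. A surface $R$ cut along a curve or arc $\xi$ is denoted by $R_\xi$.

The Dehn twist about $a$ is $t_a$. For $h\in Mod_S^*$ we have
\begin{equation}\label{conj}
h\,t_a\,h^{-1}=t_{h(a)}^{\pm1},
\end{equation}
with the sign $+$ exactly when $h$ preserves orientation.

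A \emph{chain} is a sequence of curves in which consecutive terms are dual and no other two terms intersect. We use the following elementary facts; see \cite[Chapters 1 and 3]{FM}.

\begin{itemize}
\item[(F1)] $Mod_S$ is transitive on nonseparating curves, and on dual pairs.
\item[(F2)] A regular neighborhood of a chain of length $2k$ has genus $k$ and one boundary component. Up to isotopy, every subsurface of this type, with $k\geq1$, arises in this way.
\item[(F3)] If dual curves $a,b$ lie in a one-holed torus $T\subset S$, then exactly two curves in $T$ are dual to both, namely those of slopes $\pm1$ in the basis $a,b$. They are the \emph{resolutions} of the pair, and we write
\[
a*b=b*a=\{t_a(b),\,t_a^{-1}(b)\}=\{t_b(a),\,t_b^{-1}(a)\}.
\]
\end{itemize}

A \emph{Humphries system} is a sequence $X=(c_0,c_1,\dots,c_{2g})$ in which $c_1,\dots,c_{2g}$ is a chain, and $c_0$ is dual to $c_4$ and intersects no other term. Its dual pairs are called its \emph{edges}. They form the tree
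\[
\begin{array}{ccccccccccccc}
c_1&-&c_2&-&c_3&-&c_4&-&c_5&-&\cdots&-&c_{2g}\\
&&&&&&|\\
&&&&&&c_0
\end{array}
\]

\begin{theorem}[Humphries \cite{Hu}; see {\cite[Theorem 4.14]{FM}}]\label{hum}
There is a Humphries system such that the twists about its terms generate $Mod_S$.
\end{theorem}

A \emph{cycle} is a family of curves $d_j$, indexed by $j\in\mathbb{Z}/(2g+2)$, such that $d_j$ intersects $d_k$ if and only if $k=j\pm1$. Nothing is assumed about the sizes of the nonzero intersection numbers.

In a cycle, a Humphries system or a chain of even length, the terms are automatically distinct, since no two of them intersect the same set of terms.

\section{Superinjective Simplicial Maps of Complexes of Curves}

In the notation of Section 2, the definition reads as follows.

\begin{defn}
A \textbf{superinjective} simplicial map of $\C(S)$ is a map $\lambda$ from curves to curves such that, for all $a$ and $b$,
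\begin{equation}\label{super}
i(a,b)=0\iff i(\lambda(a),\lambda(b))=0 .
\end{equation}
\end{defn}

Such a map evidently takes cycles to cycles.

\begin{lemma}\label{cycle}
Two curves are dual if and only if they are consecutive terms of a cycle.
\end{lemma}

\begin{proof}
View $S$ as a double cover of the sphere branched at the vertices of an embedded $(2g+2)$-gon. The preimages of the sides form a cycle whose consecutive terms are dual. By (F1), every dual pair occurs in a cycle.

Conversely, let $(d_j)$ be a cycle, indexed so that the given curves are $a=d_{2g}$ and $b=d_{2g+1}$. We will cut $S$ repeatedly. Let $R$ be a compact connected piece obtained by cutting along some terms, or arcs of them, and regard $\inte R$ as an open subset of $S$. If another term $d$ is not contained in $\inte R$, then the components of $d\cap\inte R$ give properly embedded arcs in $R$, the \emph{arcs of $d$ in $R$}. We claim:
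\begin{itemize}
\item[$(*)$] If such an arc $\xi$ crosses a term $d'\subset\inte R$, then every component of $R_\xi$ has Euler characteristic at least $\chi(R)+1$.
\end{itemize}
Indeed, $\chi(R_\xi)=\chi(R)+1$. If $\xi$ separates $R$, then neither side is a disk, for $d'$ would enter and leave that disk across $\xi$ and form a bigon with $d$. So both sides have $\chi\leq0$, and $(*)$ follows.

We now construct nested pieces $R_k$, for $1\leq k\leq 2g-2$, such that
\[
d_{k+2}\cup\dots\cup d_{2g+1}\subset\inte R_k,\qquad d_{k+1}\not\subset\inte R_k,\qquad \chi(R_k)\geq k+1-2g .
\]
Let $R_1$ be the component of $S_{d_1}$ containing the connected set $d_3\cup\dots\cup d_{2g+1}$. No component of $S_{d_1}$ is a disk, so $\chi(R_1)\geq2-2g$. Also $d_2\not\subset\inte R_1$, since $d_2$ crosses $d_1$. Given $R_k$ with $k<2g-2$, some arc of $d_{k+1}$ in $R_k$ crosses $d_{k+2}$. Cut along this arc, and let $R_{k+1}$ be the component containing $d_{k+3}\cup\dots\cup d_{2g+1}$, which is a connected set disjoint from $d_{k+1}$. The first two conditions hold by construction, and the third by $(*)$.

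Put $R=R_{2g-2}$. Then $\chi(R)\geq-1$ and $a\cup b\subset\inte R$. Neither $d_{2g-1}$ nor $d_0$ lies in $\inte R$, the latter because it crosses $d_1$. So there are an arc $\xi$ of $d_{2g-1}$ in $R$ which crosses $a$, and an arc $\eta$ of $d_0$ in $R$ which crosses $b$. By the definition of a cycle,
\[
\xi\cap b=\xi\cap\eta=\eta\cap a=\emptyset .
\]
By $(*)$, the component $B$ of $R_\xi$ containing $b$ has $\chi\geq0$. Since $b$ is essential, $B$ is an annulus with core $b$. In the same way, the component $A$ of $R_\eta$ containing $a$ is an annulus with core $a$.

An arc in an annulus which crosses the core more than once forms a bigon with it. Since $\eta$ is an arc in $B$, it therefore crosses $b$ exactly once. Hence cutting along $\eta$ turns $b$ into a single arc. This arc lies in $A$, so it crosses $a$ exactly once.
\end{proof}

\begin{lemma}\label{dual}
Let $\lambda$ be superinjective and let $a,b$ be dual. Then $\lambda(a),\lambda(b)$ are dual, and $\lambda(a*b)\subseteq\lambda(a)*\lambda(b)$.
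\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{cycle}. In particular, $\lambda$ takes chains to chains.

Let $c\in a*b$. By (F2), there is a chain $Y$ of length $2g-2$ outside a regular neighborhood of $a\cup b$, and none of $a,b,c$ intersects a term of $Y$. Then $\lambda(Y)$ is a chain of length $2g-2$, and $\lambda(a),\lambda(b),\lambda(c)$ are disjoint from it. By (F2), the complement of a thin regular neighborhood of $\lambda(Y)$ is a one-holed torus. This torus contains the pairwise dual curves $\lambda(a),\lambda(b),\lambda(c)$, so $\lambda(c)\in\lambda(a)*\lambda(b)$ by (F3).
\end{proof}

\begin{lemma}\label{sign}
Let $b$ and $c$ be dual to $a$, with $i(b,c)=0$; the case $b=c$ is allowed. If a superinjective map $\lambda$ fixes $a$, $b$, $c$ and one element of $a*b$, then it fixes both elements of $a*c$.
\end{lemma}

\begin{proof}
Let $x=t_a^{\epsilon}(b)$ be fixed, where $\epsilon=\pm1$. Then $i(x,t_a^{\epsilon}(c))=i(b,c)=0$. Orient the curves so that $\langle a,b\rangle=\langle a,c\rangle=1$. The homology classes of $x$ and $t_a^{-\epsilon}(c)$ are $[b]+\delta[a]$ and $[c]-\delta[a]$ for some $\delta=\pm1$, and their algebraic intersection number is $2\delta\neq0$.

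Thus exactly one of the two elements of $a*c$ intersects $x$. By Lemma \ref{dual}, $\lambda$ maps $a*c$ into itself. Since $\lambda$ fixes $x$, (\ref{super}) shows that it cannot send either element to the other.
\end{proof}

\section{Induced Map on Humphries Systems}

By Lemma \ref{dual} and (\ref{super}), a superinjective map takes Humphries systems to Humphries systems. The next lemma is an instance of the change of coordinates principle.

\begin{lemma}\label{coord}
Let $X=(c_j)$ and $X'=(c_j')$ be Humphries systems. There are homeomorphisms $h_+$ and $h_-$ of $S$, respectively preserving and reversing orientation, with $h_\pm(c_j)=c_j'$ for all $j$.
\end{lemma}

\begin{proof}
Orient $c_4$ so that it crosses $c_3,c_0,c_5$ in this cyclic order. Since the edges form a tree, we can orient the other terms one at a time so that $\langle c_j,c_k\rangle=1$ for each edge with $j<k$. Do the same for $X'$, using either one of the two orientations of $S$ to compute signs.

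Each term other than $c_4$ carries at most two crossings. Hence there is a homeomorphism $\bigcup c_j\to\bigcup c_j'$ which takes $c_j$ to $c_j'$ as oriented curves. It preserves the cyclic order of the four branches at every crossing, so it extends to regular neighborhoods, respecting the chosen orientations. By (F2), the complement of $c_1\cup\dots\cup c_{2g}$ is a disk. The curve $c_0$ meets this disk in one arc and cuts it into two disks. The same is true for $X'$, so the homeomorphism extends over $S$.
\end{proof}

Call a Humphries system \emph{good} for a superinjective map $\mu$ if $\mu$ fixes each of its terms, and also fixes at least one resolution of at least one of its edges.

\begin{lemma}\label{twist}
If $X$ is good for $\mu$, then so is $t_a^{\epsilon}(X)$, for every term $a$ of $X$ and $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
By Lemma \ref{sign}, if $\mu$ fixes a resolution of an edge of $X$, then it fixes both resolutions of that edge and of each edge sharing a term with it. The tree is connected, so $\mu$ fixes both resolutions of every edge.

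Each term of $t_a^\epsilon(X)$ is a term of $X$ or a resolution of an edge of $X$, and so is fixed. If $\{a,b\}$ is an edge of $X$, then $\{a,t_a^\epsilon(b)\}$ is an edge of $t_a^\epsilon(X)$, and the fixed curve $b$ is one of its resolutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Homeomorphisms preserve intersection numbers, so they induce superinjective maps. Conversely, let $\lambda$ be superinjective, and let $X=(c_j)$ be as in Theorem \ref{hum}. Lemma \ref{coord} gives $h_+$ and $h_-$ taking $X$ to $\lambda(X)$. Put $x=t_{c_1}(c_2)$. By Lemma \ref{dual} and (\ref{conj}),
\[
\lambda(x)\in\lambda(c_1)*\lambda(c_2)=\{h_+(x),\,h_-(x)\}.
\]
Choose $h\in\{h_+,h_-\}$ with $h(x)=\lambda(x)$. Then $X$ is good for the superinjective map $\mu=h^{-1}\circ\lambda$. We show that $\mu$ is the identity.

If $w\in Mod_S$ and $w(X)$ is good, then by Lemma \ref{twist} so is
\[
w\,t_{c_j}^{\pm1}(X)=t_{w(c_j)}^{\pm1}\big(w(X)\big).
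\]
By induction on word length in the generators $t_{c_j}$, the system $w(X)$ is good for every $w\in Mod_S$. By (F1), $\mu$ fixes every nonseparating curve.

Let $z$ be a separating curve. By (F2), each side of $z$ is, up to isotopy, a regular neighborhood of a chain. The terms of these two chains are nonseparating, hence fixed, so $\mu(z)$ is disjoint from both chains. Their complement is an annulus with core $z$. Therefore $\mu(z)=z$.
\end{proof}

\section{Injective Homomorphisms of Subgroups of Mapping Class Groups}

In this section, $K\leq Mod_S^*$ has finite index and $f:K\to Mod_S^*$ is an injective homomorphism. We need some further standard facts \cite[Chapter 3]{FM}.

\begin{itemize}
\item[(F4)] Let $m,n\neq0$. If $t_a^m=t_b^n$, then $a=b$. The elements $t_a^m$ and $t_b^n$ commute if and only if $i(a,b)=0$. The twists about the curves of a pants decomposition are a basis of a free abelian group of rank $3g-3$.
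\item[(F5)] An element of $Mod_S^*$ which fixes every curve is trivial. (It preserves orientation, since otherwise it would exchange the resolutions of a dual pair. It then commutes with all twists, and $Mod_S$ has trivial center for $g\geq3$.)
\end{itemize}

\begin{theorem}[Birman, Lubotzky, McCarthy \cite{BLM}; McCarthy \cite{Mc}; see also \cite{Iv2}]\label{blm}
\leavevmode
\begin{itemize}
\item[(i)] Abelian subgroups of $Mod_S$ have rank at most $3g-3$.
\item[(ii)] If $u\in Mod_S$ has infinite order and its centralizer is not virtually cyclic, then the centralizer preserves a nonempty set of at most $3g-3$ curves.
\end{itemize}
\end{theorem}

In (ii), the hypothesis prevents $u$ from being periodic or pseudo-Anosov, and the set is the canonical reduction system of $u$.

\begin{lemma}\label{powers}
For each curve $a$, there are a curve $c$ and nonzero integers $n,m$ such that $t_a^n\in K$ and $f(t_a^n)=t_c^m$.
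\end{lemma}

\begin{proof}
Let $N=2\,[Mod_S^*:K]!$. For every curve $p$ we have $t_p^N\in K$ and $u_p:=f(t_p^N)\in Mod_S$. Let $P$ be a pants decomposition containing $a$. The elements $u_p$, $p\in P$, are a basis of a free abelian group of rank $3g-3$. So Theorem \ref{blm}(ii) applies to $u_a$. Let $c$ be a curve in the resulting set, and put $M=(3g-3)!$. If $i(q,a)=0$, then $u_q$ commutes with $u_a$, so $u_q^M$ fixes $c$. Hence
\begin{equation}\label{comm}
u_q^M\text{ commutes with }t_c\text{ whenever }i(q,a)=0 .
\end{equation}

In particular, the $3g-2$ elements $t_c$ and $u_p^M$, $p\in P$, commute. By Theorem \ref{blm}(i), they satisfy a nontrivial relation, which must involve $t_c$. Thus $t_c^m=f(w)$, where $m\neq0$ and $w=\prod_{p\in P}t_p^{n_p}\in K$.

Given $p\in P\setminus\{a\}$, choose a curve $q$ which intersects $p$ and no other curve of $P$. By (\ref{comm}) and the injectivity of $f$, the element $t_q^{NM}$ commutes with $w$. It commutes with all the factors other than $t_p^{n_p}$, and hence with that factor too. So $n_p=0$ by (F4). Therefore $w=t_a^{n_a}$, and $n_a\neq0$ because $f(w)\neq1$.
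\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Define $\lambda(a)=c$, with $c$ as in Lemma \ref{powers}. Passing to a common power of $t_a$ and using (F4) shows that $c$ depends only on $a$. Two elements of $K$ commute if and only if their images under $f$ do, so $\lambda$ satisfies (\ref{super}), again by (F4). By Theorem \ref{main1}, $\lambda$ is induced by some $h\in Mod_S^*$.

Let $k\in K$. Conjugating $f(t_a^n)=t_{h(a)}^m$ by $f(k)$ gives
\[
f\big(t_{k(a)}^{\pm n}\big)=t_{f(k)h(a)}^{\pm m}.
\]
Hence $hk(a)=\lambda(k(a))=f(k)h(a)$ for every curve $a$, and $f(k)=hkh^{-1}$ by (F5).

Finally, let $\tau$ be an automorphism of $Mod_S^*$ extending $f$. By what we have just proved, applied to $\tau$, it is conjugation by some $h'$. Then $h^{-1}h'$ centralizes $K$, and so commutes with a nonzero power of each twist. By (\ref{conj}) and (F4), it fixes every curve. So $h'=h$ by (F5).
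\end{proof}

\end{document}
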